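\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{Brill--Noether theory of general plane curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be the normalization of a general nodal plane curve of degree $d$ and genus $g$. We give a formula for the dimension of $W^r_e(C)$. For fixed $r$ and large $d$, we prove it for any number $\delta\geq r$ of nodes and every $e$ outside at most two intervals of length $O(d^{2/3})$. Inside those intervals we prove it up to an error $O(d^{2/3})$. Together with a result in large rank, this decides for which $(r,e)$ the curve carries a $g^r_e$, for a proportion of the degrees $d$ that tends to one as $g$ grows. The proof specializes $C$ to a cuspidal curve in characteristic $p$ that maps by Frobenius onto a smooth plane curve.
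\end{abstract}

\section{Introduction}

The linear series of degree $e$ and rank $r$ on a smooth complex curve $C$ of genus $g$ are recorded by the variety
\[W^r_e(C)=\{L\in\Pic^e(C):h^0(L)\geq r+1\}.\]
We always assume $r\geq1$ and $g-e+r\geq1$. The expected dimension of this variety is $\rho=g-(r+1)(g-e+r)$. If $\rho\geq0$, it has dimension at least $\rho$ on every curve. On a general curve it has dimension exactly $\rho$, and it is empty when $\rho<0$ \cite{GH,ACGH}.

One would like a similar theorem for a curve that is general among those with a given special linear series; see \cite[Question 3.2]{Vogt}. When the given series is a pencil, Pflueger \cite{Pf} and Jensen--Ranganathan \cite{JR} found the dimension of $W^r_e(C)$. It is a maximum of several Brill--Noether numbers, which were later explained by splitting types \cite{L,CPJ,LLV}.

The next case is a plane model. Larson and Vemulapalli \cite{LV} computed the dimensions of all splitting loci, and so of all $W^r_e(C)$, for a general \emph{smooth} plane curve. Smoothness forces $g=\binom{d-1}{2}$, whereas a plane model of degree $d$ is Brill--Noether special whenever $d<2g/3+2$. For singular models, Coppens--Kato \cite{CK} and Coppens \cite{Co} studied the gonality, and K3 surfaces have been used to exclude particular linear series \cite{LC,AH,Hab}.

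This paper treats nodal models. The Severi variety of integral plane curves of degree $d$ and geometric genus $g$ is irreducible \cite{Har}, and its general member has $\delta=\binom{d-1}{2}-g$ nodes. We call the normalization $\nu:C\to\pp^2$ of such a member a \emph{general plane curve of type $(d,g)$}, and we write $H=\nu^*\O(1)$.

Put $c=g-e+r$ and $t_k=\binom{k+2}{2}$, and let $\ell$ be the integer with $t_{\ell-1}<r+1\leq t_\ell$. Define
\begin{align*}
\rho_0&=g-(r+1)c,\\
\rho_k&=e-kd-(r+1-t_k)c \qquad (0<k<\ell),\\
\rho_\ell&=e-\ell d+2(t_\ell-r-1),
\end{align*}
and let $\bar\rho=\max_k\rho_k$. The first number is $\rho$. The middle ones count bundles $kH+Z$, where the effective divisor $Z$ supplies $r+1-t_k$ sections beyond the forms of degree $k$. The last counts series cut by curves of degree $\ell$ through assigned points or nodes.

Up to a bounded term, $g-\rho_k$ equals $d\lambda_k(c/d)$, where
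\[\lambda_k(x)=k+\max\{1,\,r+2-t_k\}\,x.\]
Call $x>0$ a \emph{critical slope} if $\min_{0\leq k\leq\ell}\lambda_k(x)$ is attained twice. Since $t_k$ is strictly convex in $k$, only $k=0,\ell-1,\ell$ can attain the minimum, and for $x>1$ only $k=\ell$ does. So each $r$ has at most two critical slopes, and they lie in $(0,1]$.

\begin{thm}\label{main}
For every $r$ there are constants $K$ and $d_0$ with the following property. Let $C$ be a general plane curve of type $(d,g)$, with $d\geq d_0$ and $\delta\geq r$.
\begin{enumerate}
\item If $|c-xd|>Kd^{2/3}$ for each critical slope $x$, then $W^r_e(C)$ is non-empty exactly when $\bar\rho\geq0$, and in that case
\[\dim W^r_e(C)=\bar\rho.\]
\item For the remaining $e$, the variety $W^r_e(C)$ is non-empty if $\bar\rho\geq0$. Whenever it is non-empty, $\bar\rho\leq\dim W^r_e(C)\leq\bar\rho+Kd^{2/3}$.
\end{enumerate}
\end{thm}

The constants do not depend on $g$. The hypothesis $\delta\geq r$ is used only for existence.

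\begin{example}
Take $r=3$. Then $\rho_0=g-4c$, $\rho_1=e-d-c$ and $\rho_2=e-2d+4$, and the critical slopes are $1/2$ and $1$. Unless $g$ is within $O(d^{2/3})$ of $2d$ or $3d$, the least degree of a $g^3_e$ on $C$ is as follows.
\begin{center}
\begin{tabular}{c|c|l}
genus & least degree & source of the series\\ \hline
$g<2d$ & $\lceil 3g/4\rceil+3$ & present on every curve\\
$2d<g<3d$ & $\lceil (g+d+3)/2\rceil$ & $H+Z$, with one extra section\\
$g>3d$ & $2d-4$ & conics through two nodes
\end{tabular}
\end{center}
The middle row is predicted neither by the Brill--Noether theorem nor by Max Noether's theorem on plane curves.
\end{example}

\begin{rem}
We do not determine the exact dimension in case (2). Section \ref{discuss} explains where the argument stops.
\end{rem}

\subsection{Linear series of every rank}
If $g/d$ is bounded, the plane model affects only boundedly many ranks. By Serre duality it is enough to consider $e\leq g-1$.

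\begin{thm}\label{large}
Fix an integer $N\geq1$. Let $C$ be a general plane curve of type $(d,g)$, with $g\leq Nd$ and $d$ large in terms of $N$. If $r+1\geq512N^3$ and $e\leq g-1$, then $W^r_e(C)$ is empty when $\rho<0$ and has dimension $\rho$ otherwise.
\end{thm}

The two theorems together give the full list of linear series for almost all degrees.

\begin{cor}\label{density}
As $g\to\infty$, the following holds for all but $o(g)$ of the degrees $d\leq g$ with $g\leq\binom{d-1}{2}$. For every $r$ and every $e\leq g-1$, a general plane curve of type $(d,g)$ has a $g^r_e$ if and only if $\bar\rho\geq0$.
\end{cor}

For these degrees, we therefore know every Brill--Noether locus in $\mathcal M_g$ that contains the image of the Severi variety.

\subsection{Techniques and outline of the paper}
Section \ref{exist} constructs the expected series and reduces the upper bound on dimension to a statement about emptiness.

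Eisenbud and Harris \cite{EH} proved the classical emptiness theorem by applying the Pl\"ucker formula to a rational curve with $g$ cusps. A complex rational plane curve of degree $d$ has fewer than $3d/2$ cusps, so this degeneration is not available to us. In Section \ref{frob} we find a substitute in characteristic $p\approx d^{2/3}$. It is a curve of small geometric genus, with many cusps in general position, that maps by Frobenius onto a smooth plane curve $X$. The Pl\"ucker formula bounds its linear series up to an error depending on the genus of $X$. We remove the error by projective duality, which turns the cusps into simple ramification points.

Sections that are independent over the ground field may become dependent over the function field of $X$. These relations account for the numbers $\rho_k$ with $k>0$. In Section \ref{lift} we show that they come from a sheaf on $\pp^2$, and we lift that sheaf to characteristic zero using the elementary modifications of Langton \cite{Lan}.

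Section \ref{k3} proves Theorem \ref{large} by Lazarsfeld's method \cite{Laz}, on K3 double planes of the kind used in \cite{AH,Hab}. Section \ref{discuss} poses two questions.

\section{Existence and reduction of the genus}\label{exist}

\subsection{Notation}
Set $a=r+1$, so that $e=g-1+a-c$, and write $W_{a,c}(C)$ for $W^r_e(C)$. The numbers $\kappa_k=g-\rho_k$ do not depend on $g$:
\[\kappa_0=ac,\qquad \kappa_k=kd+(a+1-t_k)c-r,\qquad \kappa_\ell=\ell d+c-r-2(t_\ell-a).\]
Let $\kappa=\min_k\kappa_k=g-\bar\rho$. Through Section \ref{lift}, the integer $a$ is fixed, implied constants depend only on $a$, and $d$ is large in terms of $a$. In particular $\kappa=\kappa_\ell<\kappa_k$ for $k<\ell$ once $c\geq2d$.

We use the following form of the theorems of Zariski and Harris \cite{Har,Ty,CHT}. Over any algebraically closed field, the integral plane curves of degree $d$ and geometric genus $g$ form an irreducible variety of dimension $3d+g-1$, whose general member is nodal.

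\subsection{The expected series}

\begin{lem}\label{lower}
If $\delta\geq r$ and $\bar\rho\geq0$, then $\dim W_{a,c}(C)\geq\bar\rho$.
\end{lem}
\begin{proof}
If $\bar\rho=\rho_0$, this is the classical existence theorem. If $\bar\rho=\rho_\ell$, take the curves of degree $\ell$ through $t_\ell-a\leq r$ nodes, remove the preimages of those nodes, and add $\rho_\ell$ arbitrary points.

Suppose $\bar\rho=\rho_k$ with $0<k<\ell$. Comparing $\kappa_k$ with $\kappa_0$ and $\kappa_\ell$ gives $d/(2a)\leq c\leq2d$. Put $t=t_k$, $b=a-t$, $z=e-kd$ and $h=g-z=kd+c-r$. Then $z-bc=\rho_k\geq0$. On the symmetric product $C_z$, let $\theta$ be the pullback of the theta class and $x$ the class of $q+C_{z-1}$. Recall that $\theta^{z-j}x^j=g!/(h+j)!$ \cite[Chapter VIII]{ACGH}.

Pull back a Poincar\'e bundle normalized at $q$ along $Z\mapsto kH+Z$. Its cohomology is computed by a map of vector bundles $P_0\to P_1$, and $P_1-P_0$ has total Chern class $\exp(\theta)$. The forms of degree $k$ give a subbundle $\O(-x)^t\subset P_0$ in the kernel. The locus $\Sigma$ where $h^0(kH+Z)\geq a$ is the locus where $P_0/\O(-x)^t\to P_1$ has kernel of dimension at least $b$.

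By Porteous' formula, $\Sigma$ supports a cycle whose class is the Schur polynomial of shape $(c^b)$ in the total Chern class $\exp(\theta)(1-x)^t$. This class is
\[\sum_{\mu\subset(t^b)}(-x)^{|\mu|}s_{\mu'}(1^t)\,
\frac{\prod_{i<j}(\hat\mu_i-\hat\mu_j+j-i)}{\prod_i(\hat\mu_i+b-i)!}\,\theta^{bc-|\mu|},
\qquad \hat\mu=(c-\mu_b,\dots,c-\mu_1).\]
Intersect with $\theta^{z-bc}$ and divide by the term for the empty partition. By the dual Cauchy identity, the result is
\[\sum_\mu(-c/h)^{|\mu|}s_{\mu'}(1^t)s_\mu(1^b)+O(1/d)=(1-c/h)^{tb}+O(1/d).\]
This is positive because $c/h\leq3/4$. Hence the image of $\Sigma$ in $\Pic^e(C)$ has dimension at least $z-bc$.
\end{proof}

\subsection{Lowering the genus}
The next two lemmas hold for all $a$ and $d$.

\begin{lem}\label{generate}
Let $C'$ be a very general plane curve of type $(d,g')$, with $g'<\binom{d-1}{2}$. Then some node has preimages $q,q'$ such that $\O(q-q')$ generates a Zariski dense subgroup of $\Pic^0(C')$.
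\end{lem}
\begin{proof}
Take a very general rational plane curve of degree $d$, and choose nodes with preimages $\{q,q'\}$ and $\{q_i,q_i'\}$ for $1\leq i\leq g'$. Nodes of a plane curve can be smoothed independently. So $C'$ specializes to $\pp^1$ with each $q_i$ glued to $q_i'$. The class of $q-q'$ specializes to the point of $\mathbb G_m^{g'}$ whose coordinates are the cross-ratios $\tau_i=(q,q';q_i,q_i')$. The flat limit of a subgroup has the same dimension as the subgroup, so it suffices to show that the $\tau_i$ are multiplicatively independent.

Monodromy is transitive on the nodes, because the space of parameterizations together with two points having the same image is irreducible. A loop around the locus of curves with one ordinary cusp exchanges the two preimages of one node and fixes all other preimages. So some monodromy element inverts $\tau_i$ and fixes the other $\tau_j$. A relation $\prod\tau_j^{n_j}=1$ therefore gives $\tau_i^{2n_i}=1$. But $\tau_i$ is not constant: it differs from $1$, and it tends to $1$ as the $i$th node becomes a cusp. Thus $n_i=0$.
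\end{proof}

\begin{lem}\label{reduce}
Let $C$ and $C'$ be general plane curves of types $(d,g)$ and $(d,g-1)$. Suppose $W_{a,c}(C)$ is non-empty of dimension $w$. Then $W_{a,c-1}(C')$ is non-empty. If $w\geq1$, then $W_{a,c}(C')$ is non-empty of dimension at least $w-1$.
\end{lem}
\begin{proof}
Glue the two points of Lemma \ref{generate} to obtain a one-nodal curve $C''$, which is a specialization of $C$. The sheaves of degree $e$ with at least $a$ sections form a closed subset of its compactified Picard variety. This subset has a component $W$ of dimension at least $w$. Pulling a member of $W$ back to $C'$, modulo torsion, gives a series of rank $r$ and degree at most $e$. This proves the first claim.

The sheaves that are not locally free are the pushforwards of line bundles of degree $e-1$ on $C'$. The normalization of the compactified Picard variety is a $\pp^1$-bundle over $\Pic^e(C')$, and these sheaves form a divisor in it. So if $W$ contains one, the second claim follows.

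Otherwise $W$ contains a complete curve of line bundles; let $T$ be its normalization. The map $T\to\Pic^e(C')$ is non-constant, and it trivializes the $\mathbb G_m$-torsor $\Pic^e(C'')\to\Pic^e(C')$. Under autoduality the class of this torsor is $\pm(q-q')$. So $q-q'$ lies in the kernel of a nonzero homomorphism $\Pic^0(C')\to\Pic^0(T)$, contrary to Lemma \ref{generate}.
\end{proof}

If $g\leq d-3$, every curve of genus $g$ has a plane model of degree $d$, by Halphen's theorem. In that range the classical Brill--Noether theorem applies to $C$.

\section{The Frobenius model}\label{frob}

In this section we assume
\begin{equation}\label{range}
1\leq c\leq2d\qquad\text{and}\qquad d-2\leq g<\kappa.
\end{equation}
Since $\kappa\leq ac$, these imply $g=O(d)$ and $c\geq d/(2a)$.

\subsection{Construction and smoothing}
Choose a prime $p$ with $d^{2/3}\leq p\leq2d^{2/3}$, and put $\k=\overline{\mathbb F}_p$. Let $X\subset\pp^2_\k$ be a smooth curve of degree $m=\lfloor d/p\rfloor$ and genus $\gamma$. Then
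\[\gamma=O(p)\qquad\text{and}\qquad\gamma<g<p(\gamma-1).\]
Let $F:Y\to X$ be the relative Frobenius morphism with target $X$. Thus $Y$ is smooth of genus $\gamma$ and $\k(X)=\k(Y)^p$.

Choose disjoint reduced divisors $R$ and $Q$ on $Y$, of degrees $d-pm<p$ and $g-\gamma$. Let $C_0$ be obtained from $Y$ by replacing the local ring at each $q\in Q$ with $\k+\mathfrak m_q^2$. It has ordinary cusps and arithmetic genus $g$, and $F$ factors through a map $f:C_0\to X$. The line bundle $H_0=f^*\O_X(1)\otimes\O(R)$ has degree $d$. The coordinates of $\pp^2$ give three sections of $H_0$ with base divisor $R$.

\begin{lem}\label{smooth}
The curve $C_0$, with $H_0$ and these three sections, is a specialization of the generic plane curve of type $(d,g)$ in characteristic zero.
\end{lem}
\begin{proof}
Over the Witt ring of $\k$, consider the stack of tuples $(C,H,s_0,s_1,s_2)$ near the given one. The stack of pairs $(C,H)$ is smooth of relative dimension $4g-4$. Locally, sections of $H$ form the kernel of a map of vector bundles whose ranks differ by $d-g+1$. So every component through our point has absolute dimension at least
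\[1+(4g-4)+3(d-g+1)=3d+g.\]

Consider the geometric generic point of such a component. The curve $C$ is integral with at worst nodes and cusps. The sections have a base divisor of some degree $\beta$, contained in the smooth locus. They map $C$ with some degree $\mu$ onto an integral plane curve $\Gamma$. In a one-parameter specialization to $C_0$, base points are resolved by blowing up regular points of the total space. Hence the cycle $\mu\Gamma$ specializes to $pX$ plus rational curves, and so $\mu$ divides $p$.

Suppose $\mu=p$. Then $\deg\Gamma\leq m$, so $\Gamma$ specializes to $X$ and is smooth. Since $g<p(\gamma-1)$, Riemann--Hurwitz shows that the cover is inseparable. The normalization of $C$ is then determined by $\Gamma$ and maps bijectively to it, so $C$ has $g-\gamma$ cusps. Such tuples depend on at most
\[m(m+3)/2+(g-\gamma)+(d-pm)<3d+g-1\]
parameters, which is too few.

Therefore $\mu=1$. Let $g'\leq g$ be the geometric genus of $\Gamma$. Only finitely many curves with nodes and cusps lie between $\Gamma$ and its normalization. So the tuples depend on at most $3(d-\beta)+g'-1+\beta$ parameters. This is too few for a component contained in the special fiber. For a component that meets the generic fiber, it forces $\beta=0$ and $g'=g$, and it forces $\Gamma$ to be generic in the Severi variety.
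\end{proof}

\subsection{The Pl\"ucker bound}
Let $\V$ be a vector bundle on $X$ and $M$ a line bundle on $Y$. Call a map $\V\to F_*M$ \emph{cuspidal} if it is injective and, for each $q\in Q$, the stalk $\V_{F(q)}$ has image of dimension at most one in $M|_{2q}$.

Let $L_0$ be a torsion-free sheaf of rank one and degree $e$ on $C_0$. Pull it back to $Y$ modulo torsion, and add one point at each cusp where $L_0$ is not free. This gives a line bundle $M$ of degree $e$ for which $f_*L_0\subset F_*M$ is cuspidal. The same is then true of every subsheaf of $f_*L_0$.

\begin{lem}\label{plucker}
If $\V\to F_*M$ is cuspidal, $\V$ has rank $n$ with $1\leq n\leq a$, and $\deg M=e+O(p)$, then
\[nc+p\deg\V\leq g+O(p).\]
\end{lem}
\begin{proof}
A local basis of $\V$ gives sections of $M$ that are independent over $\k(Y)^p$. Their Wronskian is therefore a nonzero section of
\[M^n\otimes K_Y^{\binom n2}\otimes F^*\det\V^{-1}.\]
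At $q\in Q$, a constant change of basis makes $n-1$ of the sections vanish to orders at least $2,3,\dots,n$. So the Wronskian vanishes there to order at least $n-1$. Hence
\[n\deg M+n(n-1)(\gamma-1)-p\deg\V\geq(n-1)(g-\gamma).\]
Now substitute $\deg M=g-c+O(p)$ and $\gamma=O(p)$.
\end{proof}

\subsection{Removing the error by duality}
Fix $k$ with $0\leq k<\ell$, and put $n=a+1-t_k\geq2$. Let
\[A=\O_{\pp^2}(k)\oplus\O_{\pp^2}^{n-1}\qquad\text{and}\qquad\E=H_0^k|_Y\oplus\O_Y^{n-1}\supset F^*(A|_X).\]
The bundle $\E$ has a connection $\nabla:\E\to\E\otimes\Omega$, with $\Omega=K_Y(R)$, for which local sections of $A|_X$ are horizontal.

\begin{lem}\label{exact}
Let $Q$ be general. Then no map $\varphi:\E\to M$ to a line bundle of degree $e$ induces a cuspidal map $A|_X\to F_*M$. This remains true over any algebraically closed extension of $\k$.
\end{lem}
\begin{proof}
Put $\chi=ne-kd-(n-1)(g-1)$ and $\alpha=\dim\Aut A-1$. We have $\alpha=a^2-1$ if $k=0$, and $\alpha=(n-1)a$ otherwise. In both cases
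\begin{equation}\label{negative}
\chi-\alpha=g-\kappa_k<0.
\end{equation}
Given $\varphi$, let $e'\leq e$ be the degree of its image, and let $Q'\subset Q$ consist of the points where $\varphi$ does not vanish. Since $|Q|-|Q'|\leq e-e'$, we have
\begin{equation}\label{chiprime}
\chi':=ne'-kd-(n-1)(\gamma+|Q'|-1)\leq\chi-(e-e').
\end{equation}
The map $\varphi$ spans a line subbundle $\mathcal F_1\subset\E^\vee$ of degree $-e'$ with two properties. It is \emph{cyclic}, meaning that a local generator and its first $n-1$ derivatives are generically independent. Also, $\nabla:\mathcal F_1\to(\E^\vee/\mathcal F_1)\otimes\Omega$ vanishes on $Q'$.

Let $T$ be the scheme of all pairs $(\mathcal F_1,Q')$ with these properties, where $e'$ and $|Q'|$ are fixed and $Q'$ varies among reduced divisors disjoint from $R$. We will prove that
\begin{equation}\label{dimT}
\dim T\leq\chi'+|Q'|.
\end{equation}
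This suffices. The group $\Aut A/\mathbb G_m$ acts on $T$ without moving $Q'$, and it acts freely because $\mathcal F_1$ is cyclic. By \eqref{negative} and \eqref{chiprime}, the divisors $Q'$ that occur then form a family of dimension less than $|Q'|$. Only finitely many values of $e'$ and $|Q'|$ are possible, so a general $Q$ contains no such divisor.

\medskip\noindent\emph{Step 1: The osculating flag.}
Let $\mathcal F_i$ be the subbundle of rank $i$ spanned generically by $\mathcal F_1$ and its first $i-1$ derivatives, and put $G_i=\mathcal F_i/\mathcal F_{i-1}$. For $1\leq i<n$, let $B_i$ be the zero divisor of $\nabla:G_i\to G_{i+1}\otimes\Omega$. Then $B_1\geq Q'$ and
\[\deg G_{i+1}=\deg G_i+\deg B_i-\deg\Omega.\]
Since $\sum\deg G_i=-kd$, we obtain
\[(n-1)\deg(B_1-Q')+\sum_{i\geq2}(n-i)\deg B_i=\chi'+\binom n2\deg\Omega.\]
Put $B=\sum_iB_i-Q'$. The left side is nonnegative, so \eqref{negative} and \eqref{chiprime} give $\deg B=O(p)$ and $e-e'=O(p)$. It follows that
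\[\deg G_n=|Q'|-e'+O(p)=c+O(p).\]

First-order deformations of $\mathcal F_1$ are sections of $\mathcal N=\mathcal Hom(\mathcal F_1,\E^\vee/\mathcal F_1)$. Those of the dual line $\mathcal F_{n-1}^\perp\subset\E$ are sections of $\mathcal N^\dagger=\mathcal Hom(\mathcal F_{n-1},G_n)$, which is a quotient of $\E\otimes G_n$. Each summand of $\E\otimes G_n(-2nB)$ has degree at least $c-O(p)>2\gamma-2$. Therefore
\begin{equation}\label{vanish}
H^1(\mathcal N^\dagger(-2nB))=0.
\end{equation}

\medskip\noindent\emph{Step 2: The tangent space to $T$.}
Linearizing the conditions at $Q'$ gives a surjection of sheaves of $\k$-vector spaces
\[\mathcal N\oplus\bigoplus_{q\in Q'}T_qY\longrightarrow\bigoplus_{q\in Q'}(\mathcal N\otimes\Omega)|_q.\]
Let $\Lambda$ be its kernel. The tangent space to $T$ is $H^0(\Lambda)$. The Euler characteristic of $\Lambda$ is that of $\mathcal N$ minus $(n-2)|Q'|$, which is $\chi'+|Q'|$. So \eqref{dimT} will follow from $H^1(\Lambda)=0$.

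\medskip\noindent\emph{Step 3: Deforming the dual line.}
Let $\phi$ be a local generator of $\mathcal F_{n-1}^\perp$, and let $\partial$ be differentiation along a local generator of $\Omega^\vee$. Put
\[w=\phi\wedge\partial\phi\wedge\dots\wedge\partial^{n-2}\phi\qquad\text{and}\qquad\Delta=w\wedge\partial^{n-1}\phi.\]
We trivialize $\det\E$ locally and regard $w$ as a section of $\E^\vee$. It spans $\mathcal F_1$ generically. The osculating flag of $\phi$ is dual to $\mathcal F_\bullet$. So $w$ vanishes on $\sum_i(i-1)B_i\leq(n-2)B$, and $\Delta$ vanishes on $\sum_iiB_i$.

The construction $\phi\mapsto w$ on cyclic lines is inverted by the same construction applied to $w$. Indeed, $\langle\partial^iw,\partial^j\phi\rangle$ is zero for $i+j<n-1$ and is $\pm\Delta$ for $i+j=n-1$. These identities also hold over $\k(Y)[\epsilon]/(\epsilon^2)$. Hence the derivative $\mathcal D$ of the construction is a $\k$-linear bijection from rational sections of $\mathcal N^\dagger$ to rational sections of $\mathcal N$. We claim that it induces a map of sheaves $\mathcal N^\dagger(-2nB)\to\Lambda$.

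Away from $B$, the vector $w$ is nowhere zero. A regular deformation $\phi_\epsilon$ therefore gives a regular deformation $w_\epsilon$ of $\mathcal F_1$. At a point $q\in Q'$ outside $B$, the function $\Delta$ has a simple zero, so $\Delta_\epsilon=0$ defines a deformation $q_\epsilon$ of $q$. By the identities above, both $w_\epsilon$ and $\partial w_\epsilon$ annihilate $\phi_\epsilon,\dots,\partial^{n-2}\phi_\epsilon$ along $q_\epsilon$. So they are proportional along $q_\epsilon$, which is the condition defining $\Lambda$.

At a point of multiplicity $j\geq1$ in $B$, the variation of $\phi$ vanishes to order at least $2nj$. The variation of $\mathcal F_1$ then vanishes to order at least $2nj-(n-2)-(n-2)j\geq2$. It lies in $\Lambda$, with the point held fixed. This proves the claim.

The map $\mathcal N^\dagger(-2nB)\to\Lambda$ is injective. Its cokernel has zero generic stalk, so it is a direct sum of skyscraper sheaves. Now \eqref{vanish} gives $H^1(\Lambda)=0$.
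\end{proof}

\section{Lifting relations and proof of Theorem \ref{main}}\label{lift}

The theorem follows from the next statement about emptiness.

\begin{lem}\label{mainl}
Suppose $1\leq c\leq2d$ and $g<\kappa$, and suppose $W_{a,c}(C)$ is non-empty for a general plane curve of type $(d,g)$. Then $\kappa-g=O(d^{2/3})$, and $|c-xd|=O(d^{2/3})$ for some critical slope $x$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} assuming Lemma \ref{mainl}]
Existence and the lower bounds are Lemma \ref{lower}. Suppose $W_{a,c}(C)$ is non-empty of dimension $w>\bar\rho$. By Lemma \ref{reduce}, $W_{a,c}$ is non-empty in genus $g-w=\kappa-(w-\bar\rho)$. This genus is at least $c$, because an effective line bundle has $h^1$ at most the genus.

If $c>2d$, use the first claim of Lemma \ref{reduce} to lower $c$ and the genus together until $c=2d$. Each step lowers $\kappa=\kappa_\ell$ by one. The outcome contradicts Lemma \ref{mainl}, since critical slopes are at most $1$. So $c\leq2d$. Lemma \ref{mainl} now shows that $w-\bar\rho=O(d^{2/3})$ and that we are in case (2).
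\end{proof}

The rest of this section proves Lemma \ref{mainl}. The classical theorem handles $g\leq d-3$, so we may assume \eqref{range} and use the notation of Section \ref{frob}.

\subsection{Two facts about sheaves on the plane}

\begin{lem}\label{sections}
Let $I$ be a globally generated torsion-free sheaf on $\pp^2$, of rank $n$ and with $c_1(I)=k$. Then $k\geq0$ and $h^0(I)\leq t_k+n-1$. Equality holds only for $I\cong\O(k)\oplus\O^{n-1}$.
\end{lem}
\begin{proof}
On a general line, $I$ splits as $\bigoplus\O(k_i)$ with $k_i\geq0$. Restricting the sheaves $I(-j)$ to this line, for $j\geq0$, gives $h^0(I)\leq\sum t_{k_i}$. The identity $t_{u+v}+1-t_u-t_v=uv$ gives $\sum t_{k_i}\leq t_k+n-1$.

In the case of equality, the splitting type is $(k,0,\dots,0)$ and every restriction map is surjective. So $\O(k)\subset I$. Adding $n-1$ further sections gives a surjection $\O(k)\oplus\O^{n-1}\to I$, which is an isomorphism because the ranks agree.
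\end{proof}

Let $\xi$ be the generic point of $X$.

\begin{lem}\label{extend}
Let $\mathcal B$ be a $u$-regular sheaf on $\pp^2$, with $0\leq u=O(1)$. Let $\V$ be a quotient of $\mathcal B$ that is a nonzero vector bundle on $X$, of rank at most $a$ and degree at most $O(m)$. Then $\mathcal B\to\V$ factors through a torsion-free quotient $I$ of $\mathcal B$ such that
\[I\otimes\k(\xi)=\V_\xi,\qquad |c_1(I)|=O(1),\qquad\deg\V\geq m\,c_1(I)-O(1).\]
\end{lem}
\begin{proof}
Let $P=\det(\V(u))$. It is globally generated of degree $O(m)$. We first show, by a standard argument of Lazarsfeld, that $P\subset\O_X(l)$ for some $l=O(1)$ with $\deg P\geq l(m-l)$. If $P$ is trivial, take $l=0$. Otherwise choose a surjection $\O_{\pp^2}^2\to P$. Its kernel is a bundle with $c_1=-m$ and $c_2=\deg P<m^2/4$. By Schwarzenberger's inequality, which holds in every characteristic, the kernel has a saturated subsheaf $\O(-l)$ with $0\leq l\leq m/2$. Then $\deg P\geq l(m-l)$, so $l=O(1)$. The induced map $\O_X(-l)\to P^{-1}$ is nonzero because $l<m$.

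By regularity there is a presentation $\O(-1)^{N'}\to\O^N\to\mathcal B(u)\to0$. The Pl\"ucker coordinates of the quotient $\O_X^N\to\V(u)$ are sections of $P$, so they extend to forms of degree $l$ on $\pp^2$. On $X$ these forms satisfy the Pl\"ucker relations, of degree $2l$. They also satisfy the equations, of degree $l+1$, which say that the quotient kills $\O(-1)^{N'}$. Both degrees are less than $m$, so the equations hold on all of $\pp^2$.

The forms therefore define a locally free quotient of $\mathcal B(u)$ near $\xi$. It extends to a torsion-free quotient $I(u)$ with $0\leq c_1(I(u))\leq l$. Finally, $m\,c_1(I(u))\leq ml\leq\deg P+l^2$.
\end{proof}

\subsection{Lattices}
Choose $Q$ so that Lemma \ref{exact} holds for all $k<\ell$. By Lemma \ref{smooth}, there is a family $(\mathcal C,\cH,s_0,s_1,s_2)$ over a complete discrete valuation ring $\mathfrak o$, whose generic fiber is the generic plane curve $C$ and whose special fiber is $C_0$. Let $\pi$ be a uniformizer. We may take the residue field to be algebraically closed, and we continue to call it $\k$.

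After a finite extension, $C$ has a line bundle $L$ of degree $e$ with $a$ independent sections. The compactified Picard scheme is proper \cite{AK}, so $L$ extends to a flat sheaf $\cL$ whose special fiber $L_0$ is torsion-free of rank one. Choose a saturated submodule $V\subset H^0(\cL)$ of rank $a$. Its reduction $V_0$ injects into $H^0(L_0)$.

Let $\eta$ be the generic point of $C_0$; it maps to $\xi$. Since $L_0$ is torsion-free, we have the following extension property.
\begin{itemize}
\item[$(*)$] A section of $L\otimes H^j$ that is integral at $\eta$ extends to a section of $\cL\otimes\cH^j$.
\end{itemize}
By a \emph{lattice} we mean a coherent sheaf $\A$ on $\pp^2_{\mathfrak o}$ with
\[V\otimes\O\subset\A\subset V\otimes\O[1/\pi],\]
such that multiplication carries $\A_\xi$ into $\cL_\eta$. Write $\A_0=\A/\pi\A$. It has the Hilbert polynomial of $\O^a$.

\begin{lem}\label{lattice}
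Let $\A$ be a lattice such that $\A_0$ is $u$-regular, with $0\leq u=O(1)$. Then $\A_0$ has a torsion-free quotient $I$ such that $\A_{0,\xi}\to L_{0,\eta}$ factors through an injection of $I\otimes\k(\xi)$. It satisfies $|c_1(I)|=O(1)$ and
\begin{equation}\label{cost}
\rk(I)\,c+c_1(I)\,d\leq g+O(p).
\end{equation}
\end{lem}
\begin{proof}
The sheaf $\A_0(u)$ is generated by its sections, and these lift to $\A(u)$. By $(*)$ the lifts give sections of $\cL\otimes\cH^u$. So the map at $\xi$ extends to a map $\A_0\to f_*(L_0(uR))$. Its image $\V$ contains $V_0$, and it has a cuspidal map to $F_*M$ for some $M$ of degree $e+u\deg R$. Lemma \ref{plucker} shows that $\deg\V\leq O(m)$. Lemma \ref{extend} then produces $I$. Since $pm=d+O(p)$, the two lemmas together give \eqref{cost}.
\end{proof}

\subsection{Proof of Lemma \ref{mainl}}
Call a pair of integers $(n,k)$ \emph{admissible} if $n\geq1$, $k\geq0$ and $t_k+n-1\geq a$. Its \emph{cost} is $nc+kd$. The least cost of an admissible pair is $d\min_k\lambda_k(c/d)=\kappa+O(1)$.

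\medskip\noindent\emph{Step 1: The first quotient.}
Apply Lemma \ref{lattice} to $\A^0=V\otimes\O$. We obtain an exact sequence
\[0\to\K^0\to V_0\otimes\O\to I^0\to0.\]
The space $V_0$ injects into $H^0(I^0)$, because it injects into $L_{0,\eta}$. By Lemma \ref{sections}, the pair $(\rk I^0,c_1(I^0))$ is admissible. So \eqref{cost} gives $\kappa\leq g+O(p)$, which is the first assertion.

Torsion-free quotients of $\O^a$ with bounded first Chern class form a bounded family, independently of the field \cite[Lemma 1.7.9]{HL}. So $I^0$ has colength $z_0=O(1)$ in its double dual $J$. Fix $u\geq0$, depending only on $a$, so that all sheaves between $I^0$ and $J$ are $u$-regular, and so are all subsheaves of $\K^0$ of colength at most $z_0$. This fixes the constant in \eqref{cost} for the rest of the proof.

The gap between the smallest and second smallest costs, divided by $d$, is a continuous piecewise linear function of $c/d\in[1/(2a),2]$. It vanishes only at the critical slopes. So there is a constant $K$ with the following property. If $|c-xd|>Kd^{2/3}$ for each critical slope $x$, then the only admissible pair that can satisfy \eqref{cost} is the pair $(n,k)$ of least cost. We assume these inequalities and derive a contradiction.

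\medskip\noindent\emph{Step 2: Elementary modifications.}
We construct lattices $\A^0\subset\A^1\subset\cdots$ with $u$-regular special fibers. Let
\[0\to\K^s\to\A_0^s\to I^s\to0\]
be the sequences given by Lemma \ref{lattice}. They will satisfy
\[I^0\subset I^1\subset\dots\subset J\qquad\text{and}\qquad\K^0\supset\K^1\supset\cdots.\]
Given $\A^s$, put $\A^{s+1}=\pi^{-1}\ker(\A^s\to I^s)$. This is a lattice, because $\K^s$ maps to zero in $L_{0,\eta}$. There is an exact sequence
\[0\to I^s\to\A_0^{s+1}\to\K^s\to0.\]
Comparing Hilbert polynomials shows that $\K^s$ has colength at most $z_0$ in $\K^0$. So $\A_0^{s+1}$ is $u$-regular, and Lemma \ref{lattice} defines $I^{s+1}$.

The composite $I^s\to I^{s+1}$ is injective on fibers at $\xi$, since both fibers embed compatibly in $L_{0,\eta}$. It is therefore injective, and so is $\K^{s+1}\to\K^s$. We may thus regard $\K^{s+1}$ as a subsheaf of $\K^0\subset V_0\otimes\O$.

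Consider $(V_0\otimes\O)/\K^{s+1}$ modulo torsion. This globally generated sheaf surjects onto $I^0$, so it has at least $a$ sections. It has the rank of $I^{s+1}$, and its first Chern class is at most $c_1(I^{s+1})$. By Lemma \ref{sections}, the pair $(\rk I^{s+1},c_1(I^{s+1}))$ is admissible. It satisfies \eqref{cost}, so it equals $(n,k)$. Hence $I^s\to I^{s+1}$ is an isomorphism in codimension one, and $I^{s+1}\subset J$. This completes the induction.

\medskip\noindent\emph{Step 3: Passing to the limit.}
The chain $I^s$ is constant from some index $s_0$ on. Put $\mathcal G_j=\pi^j\A^{s_0+j}$, a decreasing chain in $\A^{s_0}$. Each quotient $\mathcal G_j/\mathcal G_{j+1}$ is $I^{s_0}$, and multiplication by $\pi$ maps each isomorphically onto the next. So the sheaves $\A^{s_0}/\mathcal G_j$ form a compatible system of flat quotients over the rings $\mathfrak o/\pi^j$.

By Grothendieck's existence theorem, they come from an $\mathfrak o$-flat quotient $\mathcal I$ of $\A^{s_0}$ with special fiber $I^{s_0}$. The kernel lies in every $\mathcal G_j$, so it maps into $\bigcap_j\pi^j\cL_\eta=0$. On the generic fiber, the evaluation map therefore factors as
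\[V\otimes\O_{\pp^2}[1/\pi]\longrightarrow\mathcal I[1/\pi]\longrightarrow\nu_*L.\]

\medskip\noindent\emph{Step 4: The contradiction.}
Suppose first that $n\geq2$. Since $(n,k)$ has least cost, $a=t_k+n-1$ and $k<\ell$. Lemma \ref{sections} gives $I^0=J=\O(k)\oplus\O^{n-1}$. This bundle is rigid, so $\mathcal I$ is the same direct sum over $\mathfrak o$. By $(*)$ we obtain a map $\cH^k\oplus\O^{n-1}\to\cL$. Its reduction induces an injection $I^0|_X\to f_*L_0$. This contradicts Lemma \ref{exact}.

Suppose now that $n=1$, so that $k=\ell$. Then $\mathcal I[1/\pi]$ is torsion-free of rank one with first Chern class $\ell$. So the moving part of our series is cut by an $a$-dimensional space of forms of degree $\ell$. This space has codimension $z=t_\ell-a\leq\ell$ among all forms. Every subscheme of $\pp^2$ of length $z+1$ imposes independent conditions on forms of degree $\ell$. Hence the base scheme of the space has length at most $z$. The map $\nu$ is unramified and its fibers have at most two points, so the base divisor on $C$ has degree at most $2z$. Thus $e\geq\ell d-2z$, which says that $g\geq\kappa_\ell$. This contradicts $g<\kappa$. \qed

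\section{Proofs of Theorem \ref{large} and Corollary \ref{density}}\label{k3}

In this section $N$ is fixed, $a$ is allowed to vary, and $d$ is large in terms of $N$.

\subsection{Proof of Theorem \ref{large}}
The condition $e\leq g-1$ means $a\leq c$. By Lemma \ref{reduce} and the classical theorem, it suffices to prove the following. If $d-2\leq g\leq Nd$, $c\geq a\geq512N^3$ and $ac>g$, then $W_{a,c}$ is empty on a general plane curve of type $(d,g)$. By semicontinuity and irreducibility of the Severi variety, we need only exhibit one smooth curve of genus $g$, with a birational plane model of degree $d$, on which it is empty.

Let $S$ be a K3 surface whose Picard lattice has a basis $H,C$ with
\[H^2=2,\qquad H\cdot C=d,\qquad C^2=2g-2.\]
It exists by \cite[Corollary 2.9]{Mor}, and we may take $H$ nef. For $D=xH+yC$ we have $2D^2=(D\cdot H)^2-y^2(d^2-4g+4)$. Therefore
\begin{equation}\label{gap}
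D^2\geq-2\ \text{ and }\ D\notin\mathbb ZH\quad\Longrightarrow\quad|D\cdot H|>d-4N.
\end{equation}
By \eqref{gap} and \cite{SD}, the class $H$ is ample and defines a double cover $S\to\pp^2$. Again by \eqref{gap}, each member of $|C|$ has exactly one component $\Gamma$ whose class is not in $\mathbb ZH$, and $\Gamma$ has multiplicity one. Writing $C=\Gamma+xH$, we see that $\Gamma\cdot C>0$. So $C$ is nef. If $|C|$ had base points, then by \cite{SD} it would be the sum of $g$ elliptic curves and a $(-2)$-curve, which is impossible. A general member, also denoted $C$, is therefore smooth of genus $g$. It maps birationally to the plane because its class is not a multiple of $H$.

Suppose $C$ has a series $(L,V)$ with invariants $(a,c)$ as above. Imposing general points lowers $a$ and preserves $c$, so we may assume $a\leq\sqrt g+1$. Removing base points raises $c$, so we may assume that $V$ generates $L$. Let $E$ be the dual of the kernel of $V\otimes\O_S\to L$. By \cite{Laz}, $E$ has Mukai vector $(a,C,c)$, it is globally generated off a finite set, and $H^0(E^\vee)=0$. So every nonzero torsion-free quotient of $E$ has a nonzero nef first Chern class.

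Filter $E$ by slope-stable torsion-free factors $E_1,E_2,\dots$ of non-increasing slope with respect to $H$. Let $(a_i,D_i,c_i)$ be their Mukai vectors. All slopes are positive, and stability gives $2a_ic_i\leq D_i^2+2$.

We have $D_1\cdot H\geq d/a>4N$. So each proper quotient in the filtration has degree less than $d-4N$, and \eqref{gap} puts its first Chern class in $\mathbb ZH$. Thus $D_i=x_iH$ with $x_i\geq1$ for $i\geq2$, and $D_1=C-xH$ with $x=\sum x_i$. The ordering of slopes gives, for $i\geq2$,
\[c_i\leq\frac{x_i^2+1}{a_i}\leq\frac{x_i(d-2x)}{2a_1}+x_i.\]
Also $a_1c_1\leq g-xd+x^2$. Adding these inequalities, we find
\begin{equation}\label{top}
a_1c\leq g-x(d/2-a_1)\leq g-xd/4.
\end{equation}
In particular $x\leq4N$. If $x=0$, then $a_1=a$, and this contradicts $ac>g$.

Suppose $x>0$, and put $b=a-a_1$. Take $b$ general sections of $E'=(E/E_1)^{\vee\vee}$. They give an exact sequence
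\[0\to\O_S^b\to E'\to P\to0,\]
where $P$ is a sheaf on a curve $Z\in|xH|$. The sheaf $P$ has length at most $2x$ at each generic point of $Z$, so $2x$ general sections generate it off a finite set. Since $H^2(E')=0$, we get
\[b\leq h^1(P)\leq2x\,h^1(\O_Z)=2x(x^2+1)\leq4x^3\leq a/2.\]
Then \eqref{top} gives $c\leq2g/a$, so $bc\leq8x^3Nd/a\leq xd/4$. Adding this to \eqref{top} gives $ac\leq g$, a contradiction. \qed

\subsection{Proof of Corollary \ref{density}}
Fix $N$, let $g$ be large, and consider the degrees with $g/N\leq d\leq g$.

Suppose first that $a\geq512N^3$. By Theorem \ref{large}, we need only check that $\rho_k\geq0$ implies $\rho_0\geq0$ for $k\geq1$. The inequality $\rho_k\geq0$ gives $k(d-2)\leq e<Nd$, so $k\leq N$ and $t_k\leq3N^2\leq a/2$. Thus $k<\ell$, and $(a-t_k)c\leq Nd$ gives $c\leq d/(256N^2)$. Using $a\leq c$, we obtain
\[\rho_0-\rho_k=kd-(t_k-1)c-r\geq d-t_kc>0.\]

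Theorem \ref{main} applies to the finitely many remaining ranks. The criterion can fail only if $\bar\rho=O(d^{2/3})$ and $c=xd+O(d^{2/3})$ for a critical slope $x$. In that case $g=d\min_k\lambda_k(x)+O(d^{2/3})$. This excludes $O_N(g^{2/3})$ values of $d$. So the total number of exceptional degrees is at most $g/N+O_N(g^{2/3})$, and $N$ was arbitrary. \qed

\section{Further discussion}\label{discuss}

\subsection{The critical intervals}
Near a critical slope, two admissible pairs have almost the same cost. The rank of $I^s$ can then jump in Step 2 of the proof of Lemma \ref{mainl}. For example, when $a=t_\ell$, the trivial bundle $\O^a$ may degenerate to the direct sum of $\O(\ell)$ and its syzygy bundle. Lemma \ref{exact} does not cover this limit, and its proof does not adapt: the vanishing \eqref{vanish} used that $\E$ has no negative summand.

\begin{question}
For $d$ large in terms of $r$, does the conclusion of Theorem \ref{main}(1) also hold inside the critical intervals?
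\end{question}

\subsection{Splitting loci}
Project $C$ to $\pp^1$ from a point off the curve, and stratify $\Pic(C)$ by the splitting type $e_1\leq\dots\leq e_d$ of the pushforward. For a general smooth plane curve, the stratum of a type with all $e_{i+1}-e_i\leq1$ has codimension $\#\{(i,j):e_i-e_j\geq2\}$ \cite[Theorem 1.1]{LV}.

Our numbers fit this count. Let $0\leq k<\ell$ and $n=a+1-t_k$, and suppose $c+n+k<d$. Take the type with $c$ entries equal to $-2$, with $n$ entries equal to $0$, with one entry equal to each of $1,\dots,k$, and with all other entries equal to $-1$. The number of pairs differing by at least two is exactly $\kappa_k$. This suggests that the formula of Larson and Vemulapalli may not depend on the number of nodes.

\begin{question}
On a general plane curve of type $(d,g)$, does every non-empty splitting stratum have pure dimension $g-\#\{(i,j):e_i-e_j\geq2\}$?
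\end{question}

\begin{thebibliography}{99}
\bibitem{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem{AH} A. Auel and R. Haburcak, \emph{Maximal Brill--Noether loci via K3 surfaces}, arXiv:2206.04610.
\bibitem{CHT} K. Christ, X. He and I. Tyomkin, \emph{On the Severi problem in arbitrary characteristic}, Publ. Math. IH\'ES 137 (2023).
\bibitem{CPJ} K. Cook-Powell and D. Jensen, \emph{Tropical methods in Hurwitz--Brill--Noether theory}, Adv. Math. 398 (2022).
\bibitem{Co} M. Coppens, \emph{The gonality of general smooth curves with a prescribed plane nodal model}, Math. Ann. 289 (1991).
\bibitem{CK} M. Coppens and T. Kato, \emph{The gonality of smooth curves with plane models}, Manuscripta Math. 70 (1990); correction, 71 (1991).
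\bibitem{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983).
\bibitem{GH} P. Griffiths and J. Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. 47 (1980).
\bibitem{Hab} R. Haburcak, \emph{Brill--Noether loci in genus $\leq12$}, arXiv:2507.04902.
\bibitem{Har} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986).
\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem{JR} D. Jensen and D. Ranganathan, \emph{Brill--Noether theory for curves of a fixed gonality}, Forum Math. Pi 9 (2021).
\bibitem{Lan} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem{LLV} E. Larson, H. Larson and I. Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, Geom. Topol. 29 (2025).
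\bibitem{L} H. Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. 224 (2021).
\bibitem{LV} H. Larson and S. Vemulapalli, \emph{Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces}, arXiv:2408.12678.
\bibitem{Laz} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).
\bibitem{LC} M. Lelli-Chiesa, \emph{Stability of rank-3 Lazarsfeld--Mukai bundles on K3 surfaces}, arXiv:1112.2938.
\bibitem{Mor} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).
\bibitem{Pf} N. Pflueger, \emph{Brill--Noether varieties of $k$-gonal curves}, Adv. Math. 312 (2017).
\bibitem{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem{Ty} I. Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. 15 (2013).
\bibitem{Vogt} I. Vogt, \emph{Recent advances in Brill--Noether theory and the geometry of Brill--Noether curves}, arXiv:2602.03660.
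\end{thebibliography}

\end{document}
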